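\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Many solutions at one point]{Colorful coverings of polytopes with many solutions at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k+1$ covers of a $k$-dimensional polytope, the colorful polytopal KKMS theorem of Frick and Zerbib provides a point at which they admit a balanced colorful choice. We show that one point can serve many choices at once. First, any $r(k+1)$ covers can be divided into $r$ groups that are balanced at the same point. It suffices that each point of a $j$-dimensional face is covered by $r(j+1)$ colors, and each of these numbers is optimal. Already for $r=1$, the general form of this result strengthens the matroid version due to McGinnis and the selection-structure version due to Sober\'on. Second, for $k+1$ independent random covers there is a single point that is a solution with probability at least $\frac{2k}{(k+1)(k+1)!}$. This constant is optimal for $k\le 2$. We give applications to set-valued maps and to $d$-intervals.
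\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Number the vertices of the $k$-simplex $\Delta_k$ by $[k+1]=\{1,\dots,k+1\}$. By the theorem of Knaster, Kuratowski, and Mazurkiewicz~\cite{KKM}, closed sets $A_1,\dots,A_{k+1}$ have a common point as soon as each face of $\Delta_k$ is covered by the sets that carry the numbers of its vertices. Gale~\cite{gale} allowed $k+1$ different covers, Shapley~\cite{shapley} indexed the sets by faces, Shih and Lee~\cite{ShihLee} did both, and Komiya~\cite{komiya} passed from the simplex to arbitrary polytopes.

Frick and Zerbib united these results in a theorem that also implies B\'ar\'any's colorful Carath\'eodory theorem~\cite{barany}. Throughout, $P\subset\R^k$ is a polytope of dimension $k\ge1$. Faces are nonempty, and $P$ counts as a face. A \emph{Komiya cover} of $P$ assigns to every face $\sigma$ a closed set $A_\sigma\subset P$ and a point $y_\sigma\in\sigma$, such that $\sigma\subset\bigcup_{\tau\subset\sigma}A_\tau$ for all faces~$\sigma$.

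\begin{theorem}[Frick and Zerbib~\cite{FZ}]
\label{thm:FZ}
Let $p\in P$, and let $(A^{(i)}_\sigma,y^{(i)}_\sigma)_\sigma$, $i\in[k+1]$, be Komiya covers of~$P$. Then there are a point $x\in P$ and faces $\sigma_1,\dots,\sigma_{k+1}$ with
\begin{equation}
\label{eq:solution}
x\in\bigcap_{i=1}^{k+1}A^{(i)}_{\sigma_i}
\qquad\text{and}\qquad
p\in\conv\{y^{(1)}_{\sigma_1},\dots,y^{(k+1)}_{\sigma_{k+1}}\}.
\end{equation}
\end{theorem}

(The formulation in~\cite{FZ} takes $p=0$ and lets $y_\sigma^{(i)}$ range over the cone of~$\sigma$. It is reduced there to this one by rescaling.) We call $x$ a \emph{solution} for the $k+1$ covers if \eqref{eq:solution} holds for some faces. Theorem~\ref{thm:FZ} was later extended to sparse families of covers by McGinnis and Zerbib~\cite{MZ}, following Sober\'on~\cite{soberon-fair}, then to matroids by McGinnis~\cite{mcginnis}, and most recently to selection structures by Sober\'on~\cite{soberon}. In all of these results the point $x$ serves a single colorful choice, and the hypothesis asks for as many colors at a vertex of $P$ as in its interior. Our main result removes both limitations.

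\begin{theorem}
\label{thm:main}
Let $p\in P$ and $r\ge1$. For every $i\in[n]$ and every face $\sigma$ of $P$, let $A^{(i)}_\sigma\subset P$ be closed and let $y^{(i)}_\sigma\in\sigma$. Suppose that
\begin{equation}
\label{eq:hyp}
\Big|\Big\{i\in[n] : x\in\bigcup_{\tau\subset\sigma}A^{(i)}_\tau\Big\}\Big|\ \ge\ r(\dim\sigma+1)
\qquad\text{for every face $\sigma$ and every $x\in\sigma$.}
\end{equation}
Then there are pairwise disjoint sets $I_1,\dots,I_r\subset[n]$ of size $k+1$ and faces $\sigma_i$, $i\in I=I_1\cup\dots\cup I_r$, such that
\[
\bigcap_{i\in I}A^{(i)}_{\sigma_i}\neq\emptyset
\qquad\text{and}\qquad
p\in\conv\{y^{(i)}_{\sigma_i} : i\in I_j\}\quad\text{for every } j\in[r].
\]
For every $P$ and $r$, the statement becomes false if the bound in \eqref{eq:hyp} is lowered by one for any single face.
\end{theorem}

In particular, any $r(k+1)$ Komiya covers can be divided into $r$ groups with a common solution, whereas $r$ applications of Theorem~\ref{thm:FZ} yield $r$ unrelated points. No arithmetic condition on $r$ is needed. For $r=1$ we obtain the conclusion of Theorem~\ref{thm:FZ} while asking for only one color at each vertex, two along each edge, and so on. The general form of the result, Theorem~\ref{thm:general}, contains the Komiya-type theorems of~\cite{MZ,mcginnis,soberon} in its case $r=1$. It also yields a common generalization of Kakutani's fixed point theorem and the Birch--Tverberg theorem on partitions of $r(k+1)$ points~\cite{birch,tverberg}.

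Our second result strengthens Theorem~\ref{thm:FZ} in another way: one point is a solution for a positive proportion of all tuples of covers.

\begin{theorem}
\label{thm:random}
Let $p\in P$. Suppose that $k+1$ Komiya covers of $P$ are drawn independently, each from its own finitely supported distribution. Then there is a nonrandom point $x\in P$ that is a solution with probability at least
\[
c_k=\frac{2k}{(k+1)\,(k+1)!}.
\]
The constants $c_1=1/2$ and $c_2=2/9$ are best possible.
\end{theorem}

Theorem~\ref{thm:FZ} is the case of deterministic covers. The constant $c_k$ is the one in Gromov's overlap theorem~\cite{gromov}. The colorful version of that theorem for point sets, due to Karasev~\cite{karasev} and, with this constant, to Jiang~\cite{jiang}, is a special case of the form of Theorem~\ref{thm:random} that we prove. We do not determine the best constant for $k\ge3$.

The proof of Theorem~\ref{thm:main} starts from the degree argument of~\cite{FZ}. As in~\cite{soberon}, we map into a complex of colorful choices, and we build the map face by face, in the spirit of Aharoni and Haxell~\cite{AH}. The $r$ groups come from Sarkaria's tensor construction~\cite{sarkaria} in dual form, which replaces $P$ by a product $P\times Q$. The new point is that over a face $\sigma$ only an $(r-1)(\dim\sigma+1)$-dimensional quotient of $Q$ matters, and this gives the exact numbers in~\eqref{eq:hyp}. For Theorem~\ref{thm:random} we adapt the cochain argument of Gromov, Karasev, and Jiang to points that move with~$x$. An auxiliary randomization lets each cover contribute only one of its sets.

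As in~\cite{FZ}, there is a consequence for \emph{$d$-intervals}, that is, nonempty unions of at most $d$ compact intervals of~$\R$. A $d$-interval is \emph{separated} if it consists of one nonempty interval inside each of $(0,1),\dots,(d-1,d)$. A finite set $X\subset\R$ \emph{pierces} a family if it meets every member. We say that $X$ \emph{splits} an indexed family if it meets no member and no component of $\R\setminus X$ meets two members. The members of a split family are pairwise disjoint.

\begin{theorem}
\label{thm:intervals}
Let $d\ge2$, and let $\F_1,\dots,\F_n$ be finite families of $d$-intervals.
\begin{enumerate}[1.]
\item Suppose that every set of at most $k$ points fails to pierce at least $r(k+1)$ of the families. Then there are such a set $X$, pairwise disjoint sets $J_1,\dots,J_r\subset[n]$ of size at least $\frac{k+1}{d^2-d+1}$, and members $h_i\in\F_i$, $i\in\bigcup_jJ_j$, such that $X$ splits $(h_i)_{i\in J_j}$ for every~$j$.
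\item Suppose that the $d$-intervals are separated, and that every set consisting of at most $k$ points from each of $(0,1),\dots,(d-1,d)$ fails to pierce at least $r(kd+1)$ of the families. Then the same conclusion holds for such a set $X$, with $|J_j|\ge\frac{k+1}{d-1}$ and with $X\cup\{0,\dots,d\}$ as the splitting set.
\end{enumerate}
\end{theorem}

For $r=1$ these are the colorful versions~\cite{FZ,MZ} of the bounds of Tardos~\cite{tardos} and Kaiser~\cite{kaiser}. The sizes of the matchings are unchanged. What is new is that the same cuts serve all $r$ of them.

Section~\ref{sec:coverings} reviews the earlier results and proves an extension lemma. Theorems~\ref{thm:main}, \ref{thm:random}, and~\ref{thm:intervals} are proved in Sections~\ref{sec:tverberg}, \ref{sec:random}, and~\ref{sec:intervals}, respectively.

\section{Coverings of polytopes and selection structures}
\label{sec:coverings}

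For $x\in P$ let $\supp(x)$ be the smallest face containing~$x$. It is convenient to record sets $A_\sigma$ and points $y_\sigma$ in the closed relation
\begin{equation}
\label{eq:relation}
\Gamma=\bigcup_\sigma A_\sigma\times\{y_\sigma\}\subset P\times P,
\end{equation}
and then to allow arbitrary closed relations. We call a closed set $\Gamma\subset P\times P$ a \emph{Komiya relation} if for every $x\in P$ there is $y\in\supp(x)$ with $(x,y)\in\Gamma$. Komiya covers give Komiya relations. Given a finite set $W$ of colors and closed sets $\Gamma_w\subset P\times P$, $w\in W$, we write
\[
W(\sigma,x)=\{w\in W : (x,y)\in\Gamma_w\text{ for some } y\in\sigma\}.
\]

The permitted sets of colors will be the faces of a simplicial complex $K$ on~$W$. For a finite set $L$ and a map $\pi\colon L\to W$, let $K_\pi$ be the complex of those subsets of $L$ that $\pi$ maps injectively onto a face of~$K$. These complexes are the \emph{parallel expansions} of~\cite{soberon}. For $m\ge1$ we call $U\subset W$ \emph{$m$-rich} if $K_\pi$ is $(m-2)$-connected whenever the image of $\pi$ contains~$U$. Here $(-1)$-connected means nonempty. Supersets of $m$-rich sets are $m$-rich, and $(m+1)$-rich sets are $m$-rich.

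If $K$ is the full simplex on $W$, then every set of size at least $m$ is $m$-rich, since $K_\pi$ is a join of at least $m$ nonempty discrete sets. More generally, if $K$ is the independence complex of a matroid, then every set of rank at least $m$ is $m$-rich. Indeed, $K_\pi$ is then the independence complex of a matroid of rank at least $m$, and such complexes are shellable~\cite{bjorner}. Examples that come from chessboard and matching complexes are given in~\cite{soberon}.

In this language the strongest earlier extension of Theorem~\ref{thm:FZ} reads as follows. We state it for comparison only.

\begin{theorem}[Sober\'on~\cite{soberon}]
\label{thm:soberon}
Let $\mathcal L$ be a nonempty upward closed family of $(k+1)$-rich subsets of $W$, such that for $U\in\mathcal L$ every maximal face of the induced subcomplex $K[U]$ is maximal in~$K$. Let the relations $\Gamma_w$ be of the form~\eqref{eq:relation}, and suppose that $W(\sigma,x)\in\mathcal L$ for every face $\sigma$ and every $x\in\sigma$. Then for every $p\in P$ there are $x\in P$, a maximal face $S$ of $K$, and points $y_w$, $w\in S$, with $(x,y_w)\in\Gamma_w$ and $p\in\conv\{y_w : w\in S\}$.
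\end{theorem}

The theorem of McGinnis~\cite{mcginnis} is the case of a matroid of rank $k+1$, and that of McGinnis and Zerbib~\cite{MZ} is the case of a uniform matroid. In a different direction, Mart\'inez-Sandoval and Olvera-Sampieri~\cite{pushed} use fewer than $k+1$ covers and obtain a weaker conclusion. We do not recover their result.

We need a relative version of the usual carrier construction. A map $g$ into the geometric realization of $K_\pi$ has barycentric coordinates $g_\ell$, $\ell\in L$. We say that $g$ is \emph{subordinate} to open sets $(U_\ell)_{\ell\in L}$ if it is continuous and the closure of $\{g_\ell\ne0\}$ lies in $U_\ell$ for every~$\ell$.

\begin{lemma}
\label{lem:extension}
Let $Z$ be a compact polyhedron of dimension at most $m-1$, and let $Y\subset Z$ be a possibly empty subpolyhedron. Let $\pi\colon L\to W$, and let $U_\ell\subset Z$, $\ell\in L$, be open sets such that $\{\pi(\ell) : z\in U_\ell\}$ is $m$-rich for every $z\in Z$. Then every subordinate map $g\colon Y\to K_\pi$ extends to a subordinate map $Z\to K_\pi$.
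\end{lemma}

\begin{proof}
Each $z\in Z$ has a compact neighborhood $N_z$ that lies in all the sets $U_\ell$ containing~$z$. Select finitely many of these neighborhoods that cover~$Z$. Let $D_\ell$ be the union of the closure of $\{g_\ell\neq0\}$ and the selected $N_z$ with $z\in U_\ell$. Then $D_\ell$ is a compact subset of $U_\ell$, and $\{\pi(\ell) : z\in D_\ell\}$ is $m$-rich for every $z\in Z$.

Triangulate the pair $(Z,Y)$ so finely that, for every $\ell$, each simplex meeting $D_\ell$ lies in~$U_\ell$. For a simplex $s$ put $L(s)=\{\ell : s\cap D_\ell\ne\emptyset\}$. The induced subcomplex $K_\pi[L(s)]$ is $(m-2)$-connected, it grows with $s$, and it contains $g(s)$ if $s\subset Y$. Since $\dim s\le m-1$, we can extend $g$ over the remaining simplices in order of dimension, so that $g(s)\subset K_\pi[L(s)]$ for all~$s$. Now $g_\ell$ vanishes outside the union of the simplices meeting $D_\ell$, which is a compact subset of~$U_\ell$.
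\end{proof}

\section{A Tverberg-type Komiya theorem}
\label{sec:tverberg}

We prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}
\label{thm:general}
Let $p\in P$ and $r\ge1$. Let $K$ be a simplicial complex on a finite set $W$, and let $\Gamma_w\subset P\times P$, $w\in W$, be closed. Suppose that $W(\sigma,x)$ is $r(\dim\sigma+1)$-rich for every face $\sigma$ and every $x\in\sigma$. Then there are a point $x\in P$, a face $S$ of $K$ with a partition $S=S_1\cup\dots\cup S_r$, and points $y_w$, $w\in S$, such that $(x,y_w)\in\Gamma_w$ for all $w\in S$ and
\[
p\in\conv\{y_w : w\in S_j\}\qquad\text{for every } j\in[r].
\]
\end{theorem}

Theorem~\ref{thm:soberon} follows by taking $r=1$ and enlarging $S$ to a maximal face of $K[W(P,x)]$. For a matroid it is enough that $W(\sigma,x)$ has rank at least $r(\dim\sigma+1)$, and then $S$ is an independent set.

\begin{proof}
By compactness, the set of points $p$ for which the conclusion holds is closed. We may therefore assume that $p$ is an interior point of $P$, and that $p=0$.

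Let $E$ be the vector space of $r$-tuples $u=(u_1,\dots,u_r)$ of affine functions on $\R^k$ with $u_1+\dots+u_r=0$. Fix an inner product on $E$ and a polytope $Q\subset E$ that contains the unit ball. (If $r=1$, then $Q$ is a point and $\partial Q=\emptyset$.) For a face $\sigma$ of $P$, let $u|_\sigma$ denote the restriction of $u$ to the affine hull of $\sigma$, and let $Q_\sigma=\{u|_\sigma : u\in Q\}$. This is a polytope of dimension $(r-1)(\dim\sigma+1)$, and so
\begin{equation}
\label{eq:dim}
\dim(\sigma\times Q_\sigma)=r(\dim\sigma+1)-1.
\end{equation}

\emph{Step 1: labels.}
Fix $\eps>0$. For each $w\in W$ choose a finite set $\Gamma'_w\subset\Gamma_w$ such that, for every face $\sigma$, each point of $\Gamma_w\cap(\sigma\times\sigma)$ is at distance less than $\eps$ from a point of $\Gamma'_w\cap(\sigma\times\sigma)$. Let $L$ be the set of all $\ell=(w,a,y,j)$ with $w\in W$, $(a,y)\in\Gamma'_w$, and $j\in[r]$, and put $\pi(\ell)=w$. Let $L_\sigma$ consist of the labels with $y\in\sigma$. For $\ell=(w,a,y,j)\in L_\sigma$ define the relatively open set
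\[
U^\sigma_\ell=\{(x,u)\in\sigma\times Q_\sigma : |x-a|<\eps,\ u_j(y)>-\eps\}.
\]
Let $(x,u)\in\sigma\times Q_\sigma$ and $w\in W(\sigma,x)$. There is $(a,y)\in\Gamma'_w$ with $y\in\sigma$ and $|x-a|<\eps$. As $\sum_ju_j(y)=0$, some $j$ satisfies $u_j(y)\ge0$. Hence
\begin{equation}
\label{eq:rich}
\{\pi(\ell) : \ell\in L_\sigma,\ (x,u)\in U^\sigma_\ell\}\supset W(\sigma,x).
\end{equation}

\emph{Step 2: a map into $K_\pi$.}
By induction on $\dim\sigma$ we construct maps $g^\sigma\colon\sigma\times Q_\sigma\to K_\pi[L_\sigma]$, subordinate to $(U^\sigma_\ell)_{\ell\in L_\sigma}$, such that
\begin{equation}
\label{eq:compatible}
g^\sigma(x,u)=g^\tau(x,u|_\tau)\qquad\text{for all faces $\tau\subset\sigma$ and all $x\in\tau$.}
\end{equation}
Suppose this has been done for the proper faces of~$\sigma$. Then \eqref{eq:compatible} defines a continuous map on $\partial\sigma\times Q_\sigma$, because the definitions coming from two faces $\tau$ and $\tau'$ both agree with the one coming from $\tau\cap\tau'$. For $\ell\in L_\tau$, the preimage of $U^\tau_\ell$ in $\tau\times Q_\sigma$ lies in $U^\sigma_\ell$, so this map is subordinate. By \eqref{eq:dim}, \eqref{eq:rich}, and the hypothesis, Lemma~\ref{lem:extension} with $m=r(\dim\sigma+1)$ extends it to $\sigma\times Q_\sigma$. If $\sigma$ is a vertex, we apply the lemma with $Y=\emptyset$. In the end we obtain $g=g^P\colon P\times Q\to K_\pi$.

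\emph{Step 3: the degree argument.}
For $\ell=(w,a,y,j)$ put $y_\ell=y$, and let $e_\ell\in E$ be the vector with $\langle e_\ell,u\rangle=u_j(y)$ for all $u\in E$. Define
\[
F(x,u)=\sum_\ell g_\ell(x,u)\,y_\ell\in\R^k,
\qquad
G(x,u)=\sum_\ell g_\ell(x,u)\,e_\ell\in E.
\]
By \eqref{eq:compatible} we have $F(x,u)\in\supp(x)$. Since $g$ is subordinate, $\langle G(x,u),u\rangle>-\eps$. For $t\in[0,1]$ consider
\[
H_t(x,u)=(1-t)\big(F(x,u),\,G(x,u)+\eps u\big)+t\,(x,u).
\]
If $x\in\partial P$, the first component of $H_t(x,u)$ lies in the proper face $\supp(x)$, so it is nonzero. If $u\in\partial Q$, then $|u|\ge1$, so the second component has positive inner product with~$u$. Thus $H_t$ has no zero on $\partial(P\times Q)$. As $H_1$ is the identity and the origin is interior to $P\times Q$, the map $H_0$ has a zero $(x,u^*)$.

The labels $\ell$ with $g_\ell(x,u^*)>0$ form a face of~$K_\pi$. So they have pairwise distinct colors, and these colors form a face $S$ of~$K$. Let $(w,a_w,y_w,j(w))$ be the label of color $w\in S$, and let $\lambda_w$ be its barycentric coordinate. Then $(a_w,y_w)\in\Gamma_w$, $|x-a_w|<\eps$, and
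\[
\sum_{w\in S}\lambda_w=1,\qquad
\sum_{w\in S}\lambda_wy_w=0,\qquad
\sum_{w\in S}\lambda_wu_{j(w)}(y_w)=-\eps\langle u^*,u\rangle\quad\text{for all }u\in E.
\]

\emph{Step 4: the limit.}
Let $\eps\to0$ along a sequence on which $S$ and $j(\cdot)$ are constant and $x$, $y_w$, $\lambda_w$ converge. We keep the same letters for the limits, and put $S_j=\{w\in S : j(w)=j\}$. Then $(x,y_w)\in\Gamma_w$, the first two equations persist, and the third holds with right-hand side $0$, since $Q$ is bounded and independent of~$\eps$.

Let $\varphi$ be an affine function and $j\neq j'$. Taking $u_j=\varphi$, $u_{j'}=-\varphi$, and all other entries zero, we see that $\sum_{w\in S_j}\lambda_w\varphi(y_w)$ does not depend on~$j$. These $r$ sums add up to $\varphi(0)$, so each of them equals $\varphi(0)/r$. Choosing for $\varphi$ the constant $1$ and the coordinate functions gives $\sum_{w\in S_j}\lambda_w=1/r$ and $\sum_{w\in S_j}\lambda_wy_w=0$. Hence $0\in\conv\{y_w : w\in S_j\}$ for every~$j$.
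\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the full simplex on $W=[n]$ and the relations~\eqref{eq:relation}. By Carath\'eodory's theorem we may shrink each $S_j$ to at most $k+1$ elements. The set $W(P,x)$ contains all the $S_j$ and has at least $r(k+1)$ elements, so we can enlarge them to disjoint subsets $I_j$ of $W(P,x)$ of size exactly $k+1$. This proves the first assertion.

For the second, fix a face $\rho$ and let $n=r(k+1)$. Choose $p\in\rho$ outside the convex hull of any $\dim\rho$ vertices of~$\rho$. For a vertex $v$ of $P$, put $A^{(i)}_v=P$ if $v\notin\rho$ or $i<r(\dim\rho+1)$, and let all other sets be empty. The left-hand side of \eqref{eq:hyp} equals $n$ if $\sigma\not\subset\rho$, and equals $r(\dim\rho+1)-1$ if $\sigma\subset\rho$. So \eqref{eq:hyp} holds for all $\sigma\ne\rho$ and fails by one for~$\rho$. Each group $I_j$ would need at least $\dim\rho+1$ colors that choose a vertex of $\rho$, but only $r(\dim\rho+1)-1$ colors can do so.
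\end{proof}

\begin{remark}
\label{rem:open}
Theorem~\ref{thm:main} also holds if all the sets are open in~$P$. Replace each of them, say $A$, by the closed subset $\{x\in P : \dist(x,P\setminus A)\ge\eta\}$. Near any given point of a face, \eqref{eq:hyp} survives for all small $\eta>0$. By compactness, one $\eta$ works everywhere.
\end{remark}

We now deduce a statement about set-valued maps. Their values are not required to be convex.

\begin{corollary}
\label{cor:kakutani}
Let $B\subset\R^k$ be nonempty, compact, and convex. Let $\Phi_1,\dots,\Phi_{r(k+1)}$ be set-valued maps from $B$ to $B$ with nonempty values and closed graphs. Then there are a point $x\in B$, points $b_i\in\Phi_i(x)$, and a partition of $[r(k+1)]$ into sets $I_1,\dots,I_r$ of size $k+1$, such that $x\in\conv\{b_i : i\in I_j\}$ for every $j\in[r]$.
\end{corollary}

\begin{proof}
We may assume that $B$ lies in the unit ball. Let $P=[-3,3]^k$ and $p=0$. Let $\bar x$ be the point of $B$ nearest to $x$, and let $\theta\colon\R^k\to[0,1]$ be continuous with $\theta(x)=1$ for $|x|\le1$ and $\theta(x)=0$ for $|x|\ge2$. Put
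\[
\Gamma_i=\{(x,\,x-\theta(x)b) : x\in P,\ b\in\Phi_i(\bar x)\}.
\]
This is a closed subset of $P\times P$ that contains $(x,x)$ for all $x\in\partial P$, so it is a Komiya relation. As in the proof of Theorem~\ref{thm:main}, we obtain $x\in P$, points $b_i\in\Phi_i(\bar x)$, and a partition with $x\in\theta(x)\conv\{b_i : i\in I_j\}$ for all~$j$. This forces $|x|\le1$, hence $\theta(x)=1$, hence $x\in B$ and $\bar x=x$.
\end{proof}

\begin{remark}
For $r=1$ and identical maps with convex values, this is Kakutani's theorem. For constant single-valued maps it says that any $r(k+1)$ points of $\R^k$ can be divided into $r$ sets of size $k+1$ whose convex hulls meet. This is due to Birch~\cite{birch} for $k=2$ and to Tverberg~\cite{tverberg} in general. Tverberg's theorem itself needs only $(r-1)(k+1)+1$ points, and we do not recover that count. Tverberg-type theorems for points that move with $x$ were known for the orthogonal projections of $x$ onto hyperplanes; see Karasev~\cite{karasev-rays} and Schnider and Sober\'on~\cite{SS}.
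\end{remark}

\section{A Komiya theorem for random covers}
\label{sec:random}

A \emph{labeling} of a triangulation $T$ of $P$ is a map $f\colon V(T)\to P$ with $f(v)\in\supp(v)$ for all vertices~$v$. These are the Sperner--Shapley labelings of~\cite{FZ}, with points in place of faces. The simplexwise linear extension of a labeling maps every face of $P$ into itself, so it has degree one. We first prove a discrete version of Theorem~\ref{thm:random}.

\begin{theorem}
\label{thm:sperner}
Let $\Omega$ be a finite set of labelings of $T$, let $f_1,\dots,f_{k+1}$ be independent random elements of $\Omega$, and let $0<\eps<1$. Suppose that for every $i$ and every simplex $s$ of $T$, the probability that $f_i$ is not constant on the vertices of $s$ is at most~$\eps$. Let $p$ be an interior point of $P$ that is not in the convex hull of any $k$ of the points $g(v)$, $g\in\Omega$, $v\in V(T)$. Then some vertex $v$ of $T$ satisfies
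\[
\Pr\big(p\in\conv\{f_1(v),\dots,f_{k+1}(v)\}\big)\ge c_k-(k+1)\eps.
\]
\end{theorem}

\begin{proof}
All cochains have coefficients in $\Z/2$. Let $C^m$ be the space of functions $\Omega^{m+1}\to\Z/2$, with the coboundary $\delta z(g_0,\dots,g_{m+1})=\sum_iz(g_0,\dots,\widehat{g_i},\dots,g_{m+1})$. The cocycles in $C^0$ are the constants. For $z\in C^m$ with $m\le k$, put
\[
\|z\|=\Pr\big(z(f_{k+1-m},\dots,f_{k+1})=1\big).
\]
If $1\le m\le k$ and $\delta z=0$, then for each $g\in\Omega$ the cochain $b=z(g,\cdot)\in C^{m-1}$ satisfies $\delta b=z$. If $g$ is distributed like $f_{k+1-m}$, the expected value of $\|b\|$ is $\|z\|$. So $z$ has a \emph{filling} $b$, meaning that $\delta b=z$ and $\|b\|\le\|z\|$. We always fill $z=0$ by $b=0$.

\emph{Step 1: intersection cochains.}
For points $q_0,\dots,q_k$ of the form $g(v)$, let $\chi(q_0,\dots,q_k)$ be $1$ if $p$ lies in their convex hull, and $0$ otherwise. Any $k+2$ such points satisfy
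\begin{equation}
\label{eq:parity}
\sum_{i=0}^{k+1}\chi(q_0,\dots,\widehat{q_i},\dots,q_{k+1})=0.
\end{equation}
Indeed, by the assumption on $p$, its preimage under the affine map $\Delta_{k+1}\to\R^k$ given by the $q_i$ is either empty or a segment that meets exactly two facets.

Order the vertices of~$T$. For a simplex $s$ with vertices $v_0<\dots<v_j$, define $\gamma_s\in C^{k-j}$ by
\[
\gamma_s(g_0,\dots,g_{k-j})=\sum\chi\big(g_{n_0}(v_{m_0}),\dots,g_{n_k}(v_{m_k})\big).
\]
The sum runs over the maximal chains $(m_0,n_0)<\dots<(m_k,n_k)$ of the poset $\{0,\dots,j\}\times\{0,\dots,k-j\}$, that is, over the facets of the staircase triangulation of $\Delta_j\times\Delta_{k-j}$. Below, $s'$ runs over the facets of $s$, and sums over $s'$ are empty if $s$ is a vertex. These cochains have the following properties.
\begin{enumerate}[(a)]
\item $\delta\gamma_s=\sum_{s'}\gamma_{s'}$. To see this, add up \eqref{eq:parity} over the facets of the staircase triangulation of $\Delta_j\times\Delta_{k-j+1}$. The interior $k$-faces cancel, and the remaining ones form the staircase triangulations of the facets of this product.
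\item $\gamma_s=0$ if $s\subset\partial P$, since all the points involved lie in one proper face.
\item $\sum_{\dim s=k}\gamma_s(g)=1$ for every $g\in\Omega$, since this sum is the mod $2$ degree of the linear extension of~$g$.
\item If $j\ge1$ and $g_0,\dots,g_{k-j}$ are constant on the vertices of $s$, then $\gamma_s(g_0,\dots,g_{k-j})=0$, since at most $k$ distinct points are involved. In particular, $\|\gamma_s\|\le k\eps$.
\end{enumerate}
For a vertex $v$, the number $\|\gamma_v\|$ is the probability in the statement of the theorem. Let $\alpha=\max_v\|\gamma_v\|$.

\emph{Step 2: successive fillings.}
By induction on $j=\dim s$ we define
\[
z_s=\gamma_s+\sum_{s'}b_{s'}\in C^{k-j}
\]
and, if $j\le k-1$, a cochain $b_s$ with $\delta b_s=z_s$. By (a) we have $\delta z_s=\sum_{s'}(\gamma_{s'}+z_{s'})$. This vanishes, because each face of $s$ of codimension two lies in exactly two facets of~$s$. For $j\le k-2$, let $b_s$ be a filling of~$z_s$. For $j=k-1$, take a filling and, if necessary, add the constant $1$ to it, so that $\mu(b_s)\le1/2$, where
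\[
\mu(b)=\tfrac12\big(\Pr(b(f_k)=1)+\Pr(b(f_{k+1})=1)\big)\qquad\text{for }b\in C^0.
\]
By (b) and induction, $b_s=0$ whenever $s\subset\partial P$.

Let $\zeta_j$ be the maximum of $\|z_s\|$ over the $j$-simplices. Then $\zeta_0=\alpha$, and (d) gives $\zeta_j\le k\eps+(j+1)\zeta_{j-1}$ for $1\le j\le k-1$. Dividing by $(j+1)!$ and using $\sum_{j\ge1}1/(j+1)!<1$, we get
\begin{equation}
\label{eq:upper}
\zeta_{k-1}\le k!\,(\alpha+k\eps).
\end{equation}

\emph{Step 3: the top dimension.}
If $\dim s=k$, then $z_s$ is a cocycle in $C^0$, hence a constant. Each $(k-1)$-simplex of $T$ either lies in $\partial P$ or is a facet of exactly two $k$-simplices. So $\sum_{\dim s=k}z_s=1$ by (c), and some $k$-simplex $s$ has $z_s=1$. By (d),
\[
1\le\mu(\gamma_s)+\sum_{s'}\mu(b_{s'})\le\eps+\sum_{s'}\mu(b_{s'}).
\]
Thus for some facet $s'$ of $s$, the number $\xi=\mu(b_{s'})$ lies between $\frac{1-\eps}{k+1}$ and $\frac12$. Put $a=\Pr(b_{s'}(f_k)=1)$ and $a'=\Pr(b_{s'}(f_{k+1})=1)$, so that $a+a'=2\xi$. By independence,
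\[
\zeta_{k-1}\ge\|\delta b_{s'}\|=a+a'-2aa'\ge2\xi(1-\xi)\ge(1-\eps)\frac{2k}{(k+1)^2}\ge\frac{2k}{(k+1)^2}-\eps.
\]
Together with \eqref{eq:upper}, this gives $\alpha\ge c_k-(k+1)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We prove the bound for independent random Komiya relations $\Gamma_1,\dots,\Gamma_{k+1}$ with finitely supported distributions. Here $x$ is a solution if there are points $y_i$ with $(x,y_i)\in\Gamma_i$ and $p\in\conv\{y_1,\dots,y_{k+1}\}$.

Fix $0<\eps<1$ and a triangulation $T_0$ of $P$ whose simplices have diameter at most~$\eps$. Let $v_1,\dots,v_M$ be its vertices, and let $\beta_m(x)$ be the sum of the barycentric coordinates of $x$ at $v_1,\dots,v_m$. For $t\in(0,1]$, let $v(x,t)=v_m$ for the least $m$ with $\beta_m(x)\ge t$. This is a vertex of the smallest simplex of $T_0$ containing $x$. Hence it lies in $\supp(x)$ and within distance $\eps$ of~$x$.

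For each relation $\Gamma$ that can occur and each $m$, choose $y_\Gamma(v_m)\in\supp(v_m)$ with $(v_m,y_\Gamma(v_m))\in\Gamma$. Let $t_1,\dots,t_{k+1}$ be uniform in $(0,1]$, independent of each other and of the relations, and put
\[
f_i(x)=y_{\Gamma_i}\big(v(x,t_i)\big)\in\supp(x).
\]
If $f_i(x)\ne f_i(x')$, then $t_i$ lies between $\beta_m(x)$ and $\beta_m(x')$ for some $m$. This has probability at most $\sum_m|\beta_m(x)-\beta_m(x')|$. The functions $\beta_m$ are uniformly continuous. So on a sufficiently fine triangulation $T$ of $P$, the $f_i$ are independent random labelings, with finitely many possible values, that are nonconstant on any given simplex with probability at most~$\eps$.

Apply Theorem~\ref{thm:sperner} to a generic interior point within distance $\eps$ of $p$, and let $x_\eps$ be the resulting vertex of~$T$. Let $\mathcal G_\eps$ be the set of possible tuples $(\Gamma_1,\dots,\Gamma_{k+1})$ for which there are $(a_i,y_i)\in\Gamma_i$ with
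\[
|a_i-x_\eps|\le\eps\quad\text{for all }i\qquad\text{and}\qquad\dist(p,\conv\{y_1,\dots,y_{k+1}\})\le\eps.
\]
Then $\mathcal G_\eps$ has probability at least $c_k-(k+1)\eps$. There are only finitely many tuples, so along some sequence $\eps\to0$ the set $\mathcal G_\eps=\mathcal G$ is constant and $x_\eps$ converges to a point~$x$. By compactness, $x$ is a solution for every tuple in $\mathcal G$, and $\mathcal G$ has probability at least~$c_k$.

For the upper bound, let $p$ be the barycenter of $P=\Delta_k$, and use barycentric coordinates. For each $t\in[N]$, define a Komiya cover by
\[
A_v=\{x\in\Delta_k : t^vx_v\ge t^{v'}x_{v'}\text{ for all }v'\in[k+1]\}
\]
for the vertices $v\in[k+1]$, with all other sets empty. Fix $x$. For $v\neq v'$, at most one $t$ has $x\in A_v\cap A_{v'}$. So all but at most $\binom{k+1}2$ of these covers contain $x$ in exactly one set. Let $q_v$ be the proportion of covers that contain $x$ in $A_v$ only. If the $k+1$ covers are drawn uniformly, then $x$ is a solution with probability at most
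\[
(k+1)!\prod_vq_v+\frac{k+1}N\binom{k+1}2\le\frac{(k+1)!}{(k+1)^{k+1}}+\frac{k+1}N\binom{k+1}2.
\]
As $N\to\infty$, the right-hand side tends to $1/2$ for $k=1$ and to $2/9$ for $k=2$.
\end{proof}

\begin{remark}
Apply this to the relations from the proof of Corollary~\ref{cor:kakutani}. For independent random set-valued maps $\Phi_1,\dots,\Phi_{k+1}$ as in that corollary, with finitely supported distributions, we obtain a point $x\in B$ with the following property: with probability at least $c_k$, there are $b_i\in\Phi_i(x)$ such that $x\in\conv\{b_1,\dots,b_{k+1}\}$. For constant single-valued maps this is the discrete form of Jiang's theorem~\cite{jiang}.
\end{remark}

\begin{remark}
In Gale's setting, where $P=\Delta_k$, the point $p$ is the barycenter, and only the sets indexed by vertices are nonempty, the best constant is exactly $(k+1)!/(k+1)^{k+1}$. The example above gives the upper bound. For the lower bound, the expectations $\mathbb Ef_i(x)\in\supp(x)$ are continuous in $x$, so their average equals $p$ at some point~$x$. At that point they are the rows of a doubly stochastic matrix, whose permanent is the probability that $f_1(x),\dots,f_{k+1}(x)$ are distinct vertices. By the theorem of Egorychev~\cite{egorychev} and Falikman~\cite{falikman}, such a permanent is at least $(k+1)!/(k+1)^{k+1}$. The limiting argument is unchanged.
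\end{remark}

\section{A $d$-interval theorem with common cuts}
\label{sec:intervals}

A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges that puts total weight at most $1$ on every vertex. We write $\nu^*$ for the largest total weight of a fractional matching, and $\nu$ for the largest number of pairwise disjoint edges.

\begin{theorem}[F\"uredi~\cite{furedi}]
\label{thm:furedi}
Let $d\ge2$. A hypergraph whose edges have size at most $d$ satisfies $\nu^*\le(d-1+\frac1d)\nu$. A $d$-partite hypergraph satisfies $\nu^*\le(d-1)\nu$.
\end{theorem}

We use the covers constructed in~\cite{AKZ,FZ}.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
For the first part, rescale so that all the $d$-intervals lie in $(0,1)$. A point $x\in\Delta_k$ determines the cuts $x_1+\dots+x_m$, $m\in[k]$. These divide $(0,1)$ into open cells $R_1(x),\dots,R_{k+1}(x)$ of lengths $x_1,\dots,x_{k+1}$. Identify the faces of $\Delta_k$ with the nonempty sets $\sigma\subset[k+1]$. Let $A^{(i)}_\sigma$ be the set of all $x$ for which some member of $\F_i$ avoids the cuts and meets exactly the cells $R_m(x)$ with $m\in\sigma$. This set is open, and it is empty if $|\sigma|>d$. If $x$ lies in the face $\sigma$, then the cells with $m\notin\sigma$ are empty. So $x\in\bigcup_{\tau\subset\sigma}A^{(i)}_\tau$ whenever the cuts fail to pierce $\F_i$, and \eqref{eq:hyp} holds.

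Apply Theorem~\ref{thm:main} and Remark~\ref{rem:open}, with $p$ and the $y^{(i)}_\sigma$ equal to the barycenters. We obtain groups $I_j$, faces $\sigma_i$, and a point $x\in\bigcap_iA^{(i)}_{\sigma_i}$. Let $X$ be the set of cuts of $x$, and let $h_i\in\F_i$ witness $x\in A^{(i)}_{\sigma_i}$. Fix $j$, and write $p$ as a convex combination $\sum_{i\in I_j}\lambda_iy^{(i)}_{\sigma_i}$. The weights $(k+1)\lambda_i/|\sigma_i|$ form a fractional matching of the hypergraph $(\sigma_i)_{i\in I_j}$, of total weight at least $(k+1)/d$. By Theorem~\ref{thm:furedi} there is $J_j\subset I_j$ with $|J_j|\ge\frac{k+1}{d^2-d+1}$ such that the sets $\sigma_i$, $i\in J_j$, are pairwise disjoint. Then $X$ splits $(h_i)_{i\in J_j}$.

For the second part, take $P=(\Delta_k)^d$, which has dimension $kd$, and let the $t$-th factor cut $(t-1,t)$ into $k+1$ cells. For a vertex $v=(m_1,\dots,m_d)$ of $P$, let $A^{(i)}_v$ be the open set of all $x$ for which some member of $\F_i$ has, for every $t$, its $t$-th interval inside cell $m_t$ of $(t-1,t)$. Let all other sets be empty. Again \eqref{eq:hyp} holds, and we apply Theorem~\ref{thm:main} with $p$ the product of the barycenters. In each group $I_j$, the point $p$ is a convex combination of the chosen vertices. The coefficients, multiplied by $k+1$, form a fractional matching of total weight $k+1$ in the $d$-partite hypergraph that these vertices define on the cells. Theorem~\ref{thm:furedi} gives at least $\frac{k+1}{d-1}$ colors in $I_j$ that use pairwise disjoint sets of cells. We let $J_j$ consist of these colors, and $X$ of the non-integer cuts.
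\end{proof}

\end{document}
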